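\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
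\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Zeros of orthogonal polynomials with unbounded coefficients]
{Zeros of orthogonal polynomials with unbounded recurrence coefficients:
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of truncations of a self-adjoint Jacobi matrix, without rescaling them. For arbitrary
Jacobi parameters we show that the counting measures, divided by the logarithm of the Christoffel--Darboux kernel
at a non-real point, converge to the Martin measure of the essential spectrum under hypotheses of
Erd\H{o}s--Tur\'an, Widom or Stahl--Totik type. For spectral measures not carried by a polar set we characterize
this convergence. For periodically modulated parameters we replace the bounded variation hypotheses of
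\'Swiderski and Trojan by much weaker ones. In the non-critical case our condition on the parameters is also
necessary, again apart from measures carried by polar sets, and an example shows that this exception cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

Let $a_n>0$ and $b_n\in\RR$ for $n\in\NN_0$, and let $\calA$ be the \emph{Jacobi matrix} with $(b_n)$ on the main
diagonal and $(a_n)$ on the two adjacent ones. We write $A$ for the closure in $\ell^2(\NN_0)$ of its restriction
to finitely supported sequences, and $\calA_n$ for its upper left $n\times n$ corner. The orthonormal polynomials
$(p_n)$ solve
\begin{equation} \label{eq:rec}
	a_{k-1}\psi_{k-1}+b_k\psi_k+a_k\psi_{k+1}=z\psi_k, \qquad k\geq1,
\end{equation}
with $p_0=1$ and $p_1(z)=(z-b_0)/a_0$. The eigenvalues of $\calA_{n+1}$ are the zeros of $p_{n+1}$. We are
interested in the \emph{zero counting measures} and in the \emph{Christoffel--Darboux kernel},
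\[
	\nu_n=\sum_{x\in\sigma(\calA_{n+1})}\delta_x, \qquad
	K_n(z,w)=\sum_{k=0}^n p_k(z)\overline{p_k(w)}.
\]
The operator $A$ is self-adjoint exactly when $K_n(z,z)\to\infty$ for one, and then for every, non-real $z$.
Carleman's condition $\sum 1/a_n=\infty$ is sufficient for this, see \cite[Chapter 6]{Schm}. If $A$ is not
self-adjoint, the measures $\nu_n$ stay locally bounded \cite[Remark 3.4]{ST}. If it is, we denote by $\mu$ the
orthogonality measure of $(p_n)$ and put $E=\sigma_{\mathrm{ess}}(A)$.

For bounded $A$ the behavior of $\nu_n$ is described by the theory of Erd\H{o}s and Tur\'an \cite{ET}, Widom
\cite{Widom}, and Stahl and Totik \cite{StTo}, surveyed in \cite{Simon}. Provided that $\mu$ is not too thin,
$\frac1n\nu_n$ tends to the equilibrium measure of $E$. For unbounded $A$ most of the zeros may escape to
infinity, and even the right normalization has to be found. Van Assche \cite{VA}, building on Rakhmanov
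\cite{Rakh}, treated weights with $-\log\mu'(x)\sim|x|^\lambda$, $\lambda>1$, and obtained the Lebesgue measure
in the limit.

The most general results known to us are those of \'Swiderski and Trojan \cite{ST}. They concern
\emph{$N$-periodically modulated} parameters \cite{JN}, that is,
\begin{equation} \label{eq:mod}
	a_n\to\infty, \qquad
	\frac{a_{n-1}}{a_n}-\frac{\alpha_{n-1}}{\alpha_n}\to0, \qquad
	\frac{b_n}{a_n}-\frac{\beta_n}{\alpha_n}\to0
\end{equation}
for some $N$-periodic sequences $\alpha_n>0$, $\beta_n\in\RR$. Put
\[
	B_n(z)=\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{z-b_n}{a_n}\end{pmatrix}, \qquad
	X_n=B_{n+N-1}\cdots B_{n+1}B_n,
\]
and let $\frakX(z)$ be the matrix $X_N(z)$ computed from $(\alpha_n),(\beta_n)$. Assuming that several sequences
formed from the parameters have bounded variation along residue classes modulo $N$, they find explicit $\rho_n$
and $\nu$ such that $\frac1{\rho_n}\int f\ud\nu_n\to\int f\ud\nu$ for continuous $f=O(x^{-2})$. The measure $\nu$
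is a multiple of the Lebesgue measure if $|\tr\frakX(0)|<2$ \cite[Theorem A]{ST}. In the two critical cases,
where $|\tr\frakX(0)|=2$, it lives on the complement of an interval, on a half-line or on the whole line
\cite[Theorems C and D]{ST}. For $|\tr\frakX(0)|<2$, vague convergence is also known in the wider Stolz classes
$\mathcal{D}_r^N$ \cite[Example 3.5]{ST}.

We show that all these limits are instances of one theorem, in which nothing is assumed about the Jacobi
parameters. We write $\omega_n\Rightarrow\omega$ if $\int f\ud\omega_n\to\int f\ud\omega$ for every continuous
$f$ with
\begin{equation} \label{eq:test}
	\int_0^\infty \sup_{|x|\geq t}|f(x)|\ud t<\infty.
\end{equation}
This admits $f=O(|x|^{-1-\epsilon})$, and when $\omega$ is the Lebesgue measure no other monotone majorant is
possible. The normalization is
\[
	\tau_n=\tfrac12\log K_n(i,i).
\]
If $E$ is not polar, let $M_E$ be the symmetric Martin function of $\CC\setminus E$ at infinity with $M_E(i)=1$,
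let $\nu_E$ be its Riesz measure (the \emph{Martin measure}), and let $\omega_E$ be the harmonic measure of
$\CC\setminus E$ at $i$; see Section~\ref{sec:2.1}. For instance, $M_\RR(z)=|\Im z|$ and
$\ud\nu_\RR=\frac1\pi\ud x$.

\begin{main_theorem} \label{thm:A}
	Let $A$ be self-adjoint and let $E$ be non-polar. Assume one of the following:
	\begin{enumerate}[\rm(i)]
		\item $\omega_E$ is absolutely continuous with respect to $\mu$;
		\item $\omega_E$ is absolutely continuous with respect to the Lebesgue measure, and for almost all $x\in E$,
		\[
			\lim_{\delta\downarrow0}\delta\log\mu\big((x-\delta,x+\delta)\big)=0.
		\]
	\end{enumerate}
	Then $\frac1{\tau_n}\nu_n\Rightarrow\nu_E$. In particular, $\frac1{\tau_n}\nu_n\Rightarrow\frac1\pi\ud x$
	for every determinate measure $\mu$ with $\mu'>0$ almost everywhere on $\RR$.
\end{main_theorem}

The first requirement in (ii) holds whenever $\partial E$ is countable, and the second one allows $\mu$ to be
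singular. For compactly supported measures, (i) is Widom's criterion and (ii) is a version of the criterion
$\Lambda$ of \cite[Chapter 4]{StTo}. The next theorem says exactly when the conclusion holds.

\begin{main_theorem} \label{thm:B}
	Let $A$ be self-adjoint, and suppose that $\mu$ is not carried by a polar set. The following are equivalent:
	\begin{enumerate}[\rm(a)]
		\item $\frac1{\rho_n}\nu_n\to\nu_E$ vaguely for some positive sequence $(\rho_n)$;
		\item $\frac1{\tau_n}\nu_n\Rightarrow\nu_E$;
		\item $\frac1{2\tau_n}\log K_n(z,z)\to M_E(z)$ for all $z\in\CC\setminus\RR$;
		\item $\log K_n(x,x)=o(\tau_n)$ for all $x\in E$ outside a polar set.
	\end{enumerate}
\end{main_theorem}

We now return to periodic modulations, where the normalization can be expressed through the parameters. Let $d$
be the hyperbolic distance in the upper half-plane $\CC_+$. For a matrix $X=(x_{kl})$ we write
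$X\cdot v=(x_{21}+x_{22}v)/(x_{11}+x_{12}v)$. If $|\tr\frakX(0)|<2$, there is exactly one $\zeta\in\CC_+$ with
$\frakX(0)\cdot\zeta=\zeta$, and we set
\begin{equation} \label{eq:E}
	\calE_J=\inf_{g_1,\ldots,g_J\in\CC_+}\bigg\{
	\sum_{j=1}^J\frac{\cosh d(g_j,\zeta)-1}{a_{jN}}
	+\sum_{j=1}^{J-1}d\big(X_{jN}(0)\cdot g_j,\,g_{j+1}\big)\bigg\}.
\end{equation}
This number measures how far the transfer matrices at $z=0$ are from having an orbit that stays near $\zeta$. As
usual, $\discr X=(\tr X)^2-4\det X$.

\begin{main_theorem} \label{thm:C}
	Assume \eqref{eq:mod}, $|\tr\frakX(0)|<2$ and Carleman's condition. Put
	\[
		\rho_n=\sum_{k=0}^n\frac{\alpha_k}{a_k}, \qquad
		c=\frac{|\tr\frakX'(0)|}{\pi N\sqrt{-\discr\frakX(0)}}.
	\]
	Then $\liminf\tau_n/\rho_n\geq\pi c$, and the conditions
	\[
		{\rm(a)}\quad \calE_J=o(\rho_{JN}), \qquad\qquad {\rm(b)}\quad \tau_n/\rho_n\to\pi c
	\]
	are equivalent. They imply $\frac1{\rho_n}\nu_n\Rightarrow c\ud x$. Conversely, if
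	$\frac1{\rho_n}\nu_n\to c\ud x$ vaguely, then either they hold or $\mu$ is carried by a polar set.
\end{main_theorem}

The exception for polar sets cannot be removed from Theorem~\ref{thm:B} or Theorem~\ref{thm:C}, see
Example~\ref{ex:2}. Condition (a) is easy to verify for slowly oscillating parameters. We write
$\Delta_Ny_n=y_{n+N}-y_n$ and $\Delta=\Delta_1$.

\begin{main_theorem} \label{thm:D}
	In the setting of Theorem~\ref{thm:C}, suppose that for some $r\geq1$,
	\begin{equation} \label{eq:diff}
		\sum_{k=1}^n\bigg(\Big|\Delta_N^r\frac{a_{k-1}}{a_k}\Big|+\Big|\Delta_N^r\frac{b_k}{a_k}\Big|\bigg)=o(\rho_n).
	\end{equation}
	Then $\calE_J=o(\rho_{JN})$, and so $\frac1{\rho_n}\nu_n\Rightarrow c\ud x$.
\end{main_theorem}

In \cite[Theorem A]{ST}, and in the classes $\mathcal{D}_r^N$, the sum in \eqref{eq:diff} is bounded. Here it may
diverge at any rate slower than $\rho_n$. For instance, it is enough that $a_{n+N}-a_n\to0$ and
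$b_{n+N}-b_n\to0$. For no $r$ and no $\epsilon>0$ can $o(\rho_n)$ be replaced by $\epsilon\rho_n$, see
Example~\ref{ex:1}.

In the first critical case, bounded variation can be replaced by mere convergence.

\begin{main_theorem} \label{thm:E}
	Assume \eqref{eq:mod} and $\frakX(0)=\varepsilon\Id$ with $\varepsilon\in\{-1,1\}$. Suppose that
	$a_{jN+N-1}(X_{jN}(0)-\varepsilon\Id)$ converges. Then $h(z)=\lim_j a_{jN+N-1}^2\discr X_{jN}(z)$ is a
	quadratic polynomial, and for $\rho_n=\sum_{k=0}^n\alpha_k/a_k$,
	\[
		\frac1{\rho_n}\nu_n\Rightarrow
		\frac{|h'(x)|}{4\pi N\alpha_{N-1}\sqrt{-h(x)}}\mathbf 1_{\{h<0\}}(x)\ud x.
	\]
\end{main_theorem}

The same is true in the second critical case when the limit lives on a half-line. When it is spread over the
whole line, we use a condition similar to \eqref{eq:diff}.

\begin{main_theorem} \label{thm:F}
	Assume \eqref{eq:mod}, and let $\frakX(0)$ be non-diagonalizable. Let $(\gamma_j)$ be a positive sequence
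	tending to infinity such that the sequences
	\begin{equation} \label{eq:five}
		\sqrt{\gamma_j}\big(X_{jN}(0)-\frakX(0)\big), \quad
		\gamma_j\discr X_{jN}(0), \quad
		\frac{\gamma_j}{a_{jN}}, \quad
		\frac1{\sqrt{\gamma_j}}, \quad
		\sqrt{\gamma_{j+1}}-\sqrt{\gamma_j}
	\end{equation}
	converge, the last one to zero. Then $h(z)=\lim_j\gamma_j\discr X_{jN}(z)$ is a polynomial of degree at most
	one. Put $\rho_n=\sum_{1\leq j\leq n/N}\alpha_0\sqrt{\gamma_j}/a_{jN}$. If $\gamma_j/a_{jN}\to0$, assume in
	addition that $h(0)<0$, that $\rho_n\to\infty$, and that each sequence $(y_j)$ in \eqref{eq:five} satisfies
	$\sum_{j\leq J}\|\Delta y_j\|=o(\rho_{JN})$. Then
	\[
		\frac1{\rho_n}\nu_n\Rightarrow\frac{|\tr\frakX'(0)|}{\pi\sqrt{-h(x)}}\mathbf 1_{\{h<0\}}(x)\ud x.
	\]
\end{main_theorem}

Theorem~\ref{thm:E} contains \cite[Theorem C]{ST}, and Theorem~\ref{thm:F} contains \cite[Theorem D]{ST}. In the
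latter, take for $\gamma_j$ the number called $\gamma_{jN+N-1}$ there. The sequences \eqref{eq:five} then have
bounded variation (for the discriminant see \cite[Section 5.3.3]{ST}), and the two normalizations differ
asymptotically by the factor $N/\sqrt{\alpha_{N-1}}$. Finally, \cite[Theorem B]{ST}, which treats
$|\tr\frakX(0)|>2$, needs no regularity at all, see Proposition~\ref{prop:III}.

Two things are not done here. In the critical cases our conditions on the parameters are only sufficient, and the
necessary and sufficient one is that of Theorem~\ref{thm:B}. For measures carried by polar sets we do not
characterize the convergence.

The scheme of the proofs of Theorems~\ref{thm:A} and \ref{thm:B} comes from \cite{StTo} and from the work of
Eichinger and Luki\'c \cite{EL} and Eichinger, Gwaltney and Luki\'c \cite{EGL}. The last two papers put the Martin
function in place of the Green function, and prove Widom's criterion and the dichotomy with polar sets for
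Schr\"odinger and Dirac operators. There the potential is uniformly bounded in a local norm, and one normalizes by
the length of the interval. An unbounded Jacobi matrix offers neither such a bound nor such a length. Our
substitute is Lemma~\ref{lem:apriori}, which holds for every Jacobi matrix and shows that $\tau_n$ can serve as
the length. A similar choice underlies the Arov gauge for canonical systems \cite{BLY}. The equivalence in
Theorem~\ref{thm:C} is a relative of the description of regular Dirac operators with spectrum $\RR$ in \cite{EGL}.

For Theorems~\ref{thm:C}--\ref{thm:F} we do not need asymptotics of solutions, which is where \cite{ST} uses
bounded variation. We show instead that $\log K_n(z,z)$ can be computed along any approximate orbit in $\CC_+$
(Proposition~\ref{prop:orbit}). Hyperbolic geometry has been applied to transfer matrices before, for example in
\cite{FHS}, and the Lipschitz bound that we use is akin to the Schwarz--Pick lemma for derivatives \cite{Beardon}.
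The iteration in the proof of Theorem~\ref{thm:D} is a form of the repeated diagonalization of \cite{Stolz,ST2}.

Section~\ref{sec:2} recalls the tools. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:3}.
Section~\ref{sec:4} deals with approximate orbits, which are applied to periodic modulations in
Section~\ref{sec:5}. The two examples are in Section~\ref{sec:6}.

\section{Preliminaries} \label{sec:2}

\subsection{Potential theory} \label{sec:2.1}
By a polar set we mean a Borel set of zero logarithmic capacity, and ``q.e.'' means outside a polar set. The Riesz
measure of a subharmonic function $u$ is $\frac1{2\pi}\nabla^2u$. We call $u$ \emph{symmetric} if
$u(\bar z)=u(z)$. We use the following known facts.

\begin{enumerate}[label=(P\arabic*)]
	\item \label{P1}
	Let $u_n$ be subharmonic on $\CC$ and locally uniformly bounded above, with $u_n(i)\geq0$. Then a subsequence
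	converges in $L^1_\loc(\CC)$ to a subharmonic function. If $u_n\to u$ in $L^1_\loc(\CC)$ with $u$ subharmonic,
	then $\limsup u_n\leq u$ everywhere, with equality q.e. See \cite[Theorem 4.1.9]{Horm} and the Brelot--Cartan
	theorem \cite[Theorem 3.4.3]{Rans}.
	\item \label{P2}
	Let $E\subset\RR$ be closed and non-polar. There is exactly one symmetric subharmonic function $M_E\geq0$ on
	$\CC$ which is harmonic on $\CC\setminus E$, vanishes q.e.\ on $E$, and satisfies $M_E(i)=1$. For compact $E$ it
	is a multiple of the Green function. For unbounded $E$ see \cite{Ancona,Ben,GS}, and the accounts in
	\cite[Section 1]{EGL} and \cite[Section 2]{EL}.
\end{enumerate}

Square roots are principal. If $h$ is a real polynomial, $h\not\equiv0$, and $u=\Re\sqrt h$ is harmonic off $\RR$,
then the Riesz measure of $u$ is
\begin{equation} \label{eq:riesz}
	\frac{|h'(x)|}{2\pi\sqrt{-h(x)}}\mathbf 1_{\{h<0\}}(x)\ud x.
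\end{equation}
Indeed, away from the zeros of $h$ its density is $\frac1\pi\partial_yu(x+i0)$, and there are no atoms because $u$
is finite.

\subsection{Transfer matrices} \label{sec:2.2}
The distance $d$ comes from the metric $|\mathrm dv|/\Im v$, so that
\[
	\cosh d(v,w)=1+\frac{|v-w|^2}{2\Im v\,\Im w}.
\]
For $\mathbf u=(u_1,u_2)^t\in\CC^2$ put $[\mathbf u]=\Im(u_2\overline{u_1})$, and for $v\in\CC$ put
$\vec v=(1,v)^t$. A real matrix $Z$ satisfies $[Z\mathbf u]=\det Z\,[\mathbf u]$. If $\det Z>0$, then
$v\mapsto Z\cdot v$ is an isometry of $\CC_+$.

Let $\psi$ solve \eqref{eq:rec}. Then $B_k(z)$ maps $(\psi_{k-1},\psi_k)^t$ to $(\psi_k,\psi_{k+1})^t$.
Multiplying \eqref{eq:rec} by $\overline{\psi_k}$ we get
\begin{equation} \label{eq:flux}
	W_{k+1}-W_k=|\psi_k|^2\Im z, \qquad\text{where}\quad W_k=a_{k-1}\Im\big(\psi_k\overline{\psi_{k-1}}\big).
\end{equation}
For $\psi=p(z)$ this gives $W_{n+1}=K_n(z,z)\Im z$. Suppose next that $\psi_{m-1}$ and $\psi_m$ do not depend on
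$z$, and let $\tilde\psi$ be any solution for the same $z$. Differentiating \eqref{eq:rec} in $z$, multiplying by
$\tilde\psi_k$ and summing, we obtain
\begin{equation} \label{eq:wr}
	a_{n-1}\big(\tilde\psi_{n-1}\psi_n'-\tilde\psi_n\psi_{n-1}'\big)=\sum_{k=m}^{n-1}\psi_k\tilde\psi_k.
\end{equation}

\subsection{Periodic modulations} \label{sec:2.3}
Assume \eqref{eq:mod} and put $s_n=\alpha_n/a_n$. Then $s_n\to0$ and $s_{n+1}/s_n\to1$. Expanding the product
$X_{jN}$ we see that for each $z$,
\begin{equation} \label{eq:exp}
	X_{jN}(0)\to\frakX(0), \qquad X_{jN}(z)=X_{jN}(0)+s_{jN}\big(z\frakX'(0)+o(1)\big).
\end{equation}
Moreover, $\det X_{jN}(z)=a_{jN-1}/a_{jN+N-1}$ and $\det\frakX(z)=1$. Let $\phi$ and $\tilde\phi$ solve the
periodic recurrence at $z=0$, with $(\phi_{-1},\phi_0)^t=\mathbf u$ and
$(\tilde\phi_{-1},\tilde\phi_0)^t=\tilde{\mathbf u}$. Then \eqref{eq:wr} reads
\begin{equation} \label{eq:per}
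	\alpha_{N-1}\det\big(\frakX(0)\tilde{\mathbf u},\,\frakX'(0)\mathbf u\big)=\sum_{k=0}^{N-1}\phi_k\tilde\phi_k.
\end{equation}

\section{Convergence via subharmonic functions} \label{sec:3}

\subsection{A priori estimates} \label{sec:3.1}
We compare the two functions
\[
	L_n(z)=\tfrac12\log K_n(z,z), \qquad H_n(z)=\tau_n+\log\bigg|\frac{p_{n+1}(z)}{p_{n+1}(i)}\bigg|.
\]
Both are subharmonic and symmetric, and equal $\tau_n$ at $i$. Both are non-decreasing in $|\Im z|$, since the
zeros of each $p_k$ are real. The first is non-negative, and the Riesz measure of the second is $\nu_n$.

\begin{lemma} \label{lem:apriori}
	For every Jacobi matrix, $n\geq0$, $z\in\CC_+$ and $R\geq1$,
	\begin{enumerate}[\rm(a)]
		\item $|L_n(z)-H_n(z)|\leq\log|z+i|+\log^+(1/\Im z)$;
		\item $\tau_n\leq C_z(1+L_n(z))$, and $H_n,L_n\leq C_R(1+\tau_n)$ on the disc of radius $R$ about $0$;
		\item $\nu_n([-R,R])\leq9R(\tau_n+2)$;
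		\item if $A$ is self-adjoint, then $\displaystyle\int_\RR e^{2H_n(x)}\frac{\ud\mu(x)}{1+x^2}\leq1$.
	\end{enumerate}
	The constants depend only on $z$ and $R$, respectively.
\end{lemma}
\begin{proof}
	Let $y=\Im z$ and $m=-a_np_n/p_{n+1}$. By \eqref{eq:flux} we have $yK_n(z,z)=|p_{n+1}(z)|^2\Im m(z)$. Hence
	$\Im m$ is a positive harmonic function on $\CC_+$, and
	\[
		2\big(L_n(z)-H_n(z)\big)=\log\frac{\Im m(z)}{\Im m(i)}-\log y.
	\]
	By Harnack's inequality the first term has modulus at most $d(z,i)\leq\log(|z+i|^2/y)$. This proves (a).

	For $0<\eta<1$ the function $G_\eta(z)=H_n(z)+\log(|z+i|/\eta)$ is harmonic on $\{\Im z>\eta\}$. By (a) it
	satisfies there
	\[
		0\leq L_n\leq G_\eta\leq L_n+2\log(|z+i|/\eta).
	\]
	Harnack's inequality for $G_\eta$, together with the monotonicity in $|\Im z|$, gives (b). For $\eta=\frac12$ it
	also gives $H_n(2iR)\leq4R\,G_{1/2}(i)\leq4R(\tau_n+2)$. Since $H_n(iR)\geq H_n(i)\geq0$,
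	\[
		4R(\tau_n+2)\geq H_n(2iR)-H_n(iR)
		=\frac12\int\log\frac{t^2+4R^2}{t^2+R^2}\ud\nu_n(t)
		\geq\frac{\log(5/2)}2\,\nu_n([-R,R]),
	\]
	and (c) follows.

	For real $x$ the Christoffel--Darboux formula states that
	\[
		(x+i)K_n(x,i)=a_n\big(p_{n+1}(x)\overline{p_n(i)}-p_n(x)\overline{p_{n+1}(i)}\big).
	\]
	Multiply it by $p_{n+1}(i)$ and take the imaginary part. On the right we get $p_{n+1}(x)K_n(i,i)$. Therefore
	\[
		\frac{e^{2H_n(x)}}{1+x^2}\leq\frac{|K_n(x,i)|^2}{K_n(i,i)},
	\]
	and the integral of the right-hand side against $\mu$ equals $1$.
\end{proof}

\subsection{Limit points} \label{sec:3.2}

\begin{proposition} \label{prop:limit}
	Let $A$ be self-adjoint, $\rho_n\to\infty$ and $\tau_n=O(\rho_n)$. Every sequence of indices tending to infinity
	has a subsequence along which $H_n/\rho_n$ and $L_n/\rho_n$ converge to one subharmonic function $u$, both in
	$L^1_\loc(\CC)$ and locally uniformly off $\RR$. Moreover:
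	\begin{enumerate}[\rm(a)]
		\item $u$ is symmetric and harmonic on $\CC\setminus E$, it satisfies $0\leq u(z)\leq C(1+|z|)$, and
		$u(x+iy)\downarrow u(x)$ as $y\downarrow0$;
		\item along the subsequence, $\frac1{\rho_n}\nu_n\Rightarrow\frac1{2\pi}\nabla^2u$;
		\item there is a polar set $P$ such that $u=0$ holds $\mu$-almost everywhere on $\RR\setminus P$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	By Lemma~\ref{lem:apriori}(b) and \ref{P1}, $H_n/\rho_n\to u$ in $L^1_\loc$ along a subsequence. We thin it out so
	that $\sum e^{-\sqrt{\rho_n}}<\infty$, and from now on $n$ runs over it. Off $\RR$ the functions $H_n$ are
	harmonic, so the convergence is locally uniform there. The bound in Lemma~\ref{lem:apriori}(a) is locally
	integrable up to the real axis, so $L_n/\rho_n\to u$ in both senses as well.

	Thus off $\RR$ the function $u$ is non-negative, symmetric and non-decreasing in $|\Im z|$. Averaging over small
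	discs centered at $x\in\RR$ gives $u(x)\leq u(x+iy)$. Upper semicontinuity then gives $u(x+iy)\downarrow u(x)$.
	With $R=\max(1,|z|)$, Harnack's inequality yields $u(z)\leq u(\Re z+iR)\leq Cu(iR)\leq CRu(i)$.

	The Riesz measures $\nu_n/\rho_n$ converge to $\frac1{2\pi}\nabla^2u$ as distributions, hence vaguely. Between two
	zeros of $p_{n+1}$ there is a point of $\supp\mu$ \cite[Theorem II.4.1]{Chih}. So $\nu_n$ stays bounded on
	compact subsets of $\RR\setminus E$, and $u$ is harmonic off $E$. This proves (a).

	Let $f$ satisfy \eqref{eq:test}, and put $f^*(t)=\sup_{|x|\geq t}|f(x)|$. By Lemma~\ref{lem:apriori}(c),
	\[
		\int_{|x|>R}|f|\ud\nu_n\leq9(\tau_n+2)\sum_{k\geq0}2^{k+1}Rf^*(2^kR)
		\leq36(\tau_n+2)\int_{R/2}^\infty f^*(t)\ud t.
	\]
	After division by $\rho_n$ these tails are uniformly small, and the bound passes to the limit measure. This
	proves (b).

	By Lemma~\ref{lem:apriori}(d) the series $\sum_ne^{2H_n(x)-\sqrt{\rho_n}}$ converges for $\mu$-almost all $x$. For
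	such $x$ we have $\limsup H_n(x)/\rho_n\leq0$. By \ref{P1} this upper limit equals $u(x)$ q.e., which proves (c).
\end{proof}

\begin{corollary} \label{cor:suff}
	Let $\rho_n\to\infty$. Suppose that on a non-empty open subset of $\CC_+$ the sequence $L_n/\rho_n$ converges
	pointwise to a finite function that is not identically zero. Then $A$ is self-adjoint, the conclusions of
	Proposition~\ref{prop:limit} hold along the whole sequence, and $u>0$ on $\CC_+$.
\end{corollary}
\begin{proof}
	We have $K_n(z,z)\to\infty$ at a non-real point, so $A$ is self-adjoint. By Lemma~\ref{lem:apriori}(b),
	$\tau_n=O(\rho_n)$. Any two limit points are harmonic on $\CC_+$ and agree on an open set, so they coincide by
	Proposition~\ref{prop:limit}(a). Positivity follows from the minimum principle.
\end{proof}

\begin{corollary} \label{cor:nec}
	Let $A$ be self-adjoint, and suppose that $\mu$ is not carried by a polar set. Let $v$ be a symmetric subharmonic
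	function on $\CC$, harmonic off $\RR$, with $\inf v=0$ and with Riesz measure $\nu\neq0$. If
	$\frac1{\rho_n}\nu_n\to\nu$ vaguely for a positive sequence $(\rho_n)$, then $L_n/\rho_n\to v$ off $\RR$.
\end{corollary}
\begin{proof}
	Apply Proposition~\ref{prop:limit} with the normalization $\tau_n$, and let $u$ be a limit point. Then $u(i)=1$.
	Test against a compactly supported continuous $f$ with $\int f\ud\nu>0$. We see that $\rho_n/\tau_n$ has a finite
	limit $t\geq0$ along the subsequence, and that $\nabla^2u=t\nabla^2v$. Hence $u=tv+g$ with $g$ harmonic on $\CC$.

	Since $g\leq u\leq C(1+|z|)$, the function $g$ is affine, and by symmetry $g(z)=g_0+g_1\Re z$. The functions $u$
	and $v$ are non-negative and harmonic on $\CC_+$. So they are integrable against $\ud x/(1+x^2)$ along the line
	$\Im z=1$, and therefore $g_1=0$. By Proposition~\ref{prop:limit}(c), $u$ vanishes at some point. Thus
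	$g_0=\inf u-t\inf v=0$. It follows that $u=tv$ and $t>0$, so $L_n/\rho_n\to v$ along the subsequence. As every
	sequence of indices contains such a subsequence, the proof is complete.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and \ref{thm:B}} \label{sec:3.3}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	Let $u$ be a limit point in Proposition~\ref{prop:limit} for $\rho_n=\tau_n$. We have to show that $u=M_E$. We
	claim that
	\begin{equation} \label{eq:claim}
		u=0 \quad\text{$\omega_E$-almost everywhere.}
	\end{equation}
	Assume this for the moment. On the open set $\{|z|<R\}\setminus E$, the function $u$ is at most the Perron solution
	with boundary data $u$. By \eqref{eq:claim}, this solution is at most a constant times the harmonic measure of the
	circle $|z|=R$. The latter tends to $0$ at every regular point of $E\cap(-R,R)$, that is, q.e. By
	Proposition~\ref{prop:limit}(a), $u$ vanishes q.e.\ on $E$. Since $u(i)=1$, \ref{P2} gives $u=M_E$.

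	Under (i), the claim follows from Proposition~\ref{prop:limit}(c), because $\omega_E$ does not charge polar sets.

	Assume (ii), and suppose that \eqref{eq:claim} fails. Then for some $R\geq1$ and $\eta>0$ the set
	$S=\{x\in E\cap(-R,R):u(x)>3\eta\}$ has Lebesgue measure $|S|>0$. Below, $n$ is large and belongs to the
	subsequence. For $0<\epsilon<1$, Lemma~\ref{lem:apriori}(c) gives
	\begin{align*}
		\int_{-R}^R\big(H_n(x+i\epsilon)-H_n(x)\big)\ud x
		&=\frac12\int\!\!\int_{-R}^R\log\Big(1+\frac{\epsilon^2}{(x-t)^2}\Big)\ud x\ud\nu_n(t)\\
		&\leq C_R\,\epsilon\int\frac{\ud\nu_n(t)}{1+t^2}\leq C_R'\,\epsilon\tau_n.
	\end{align*}
	Fix $\epsilon$ with $C_R'\epsilon\leq\eta|S|/2$. Since $u(x+i\epsilon)\geq u(x)$, we have
	$H_n(x+i\epsilon)>2\eta\tau_n$ on $S$. By Chebyshev's inequality the set
	\[
		V_n=\{x\in(-R,R):H_n(x)>\eta\tau_n\}
	\]
	satisfies $|V_n\cap S|\geq|S|/2$.

	The function $H_n$ is concave on each interval free of zeros of $p_{n+1}$. Hence $V_n$ consists of at most
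	$\nu_n([-R,R])+1\leq10R\tau_n$ intervals. Put $\delta_n=|S|/(80R\tau_n)$. Then
	$(x-\delta_n,x+\delta_n)\subset V_n$ for all $x$ in a subset of $S$ of measure at least $|S|/4$. By
	Lemma~\ref{lem:apriori}(d), $\mu(V_n)\leq(1+R^2)e^{-2\eta\tau_n}$. So for these $x$,
	\[
		\delta_n\log\mu\big((x-\delta_n,x+\delta_n)\big)\leq\delta_n\log(1+R^2)-\frac{\eta|S|}{40R}.
	\]
	By (ii), however, the left-hand side tends to $0$ in measure on $S$. This contradiction proves \eqref{eq:claim}.

	If $\mu'>0$ almost everywhere on $\RR$, then $E=\RR$ and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	The measure $\mu$ is carried by the union of $E$ and a countable set, so $E$ is not polar. Hence $\inf M_E=0$, and
	$\nu_E\neq0$ by Liouville's theorem. Clearly (b) implies (a). If (a) holds, Corollary~\ref{cor:nec} gives
	$L_n/\rho_n\to M_E$ off $\RR$. At $z=i$ this says $\tau_n/\rho_n\to1$, and (c) follows. By
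	Corollary~\ref{cor:suff}, (c) implies (b) and also $L_n/\tau_n\to M_E$ in $L^1_\loc$. Then \ref{P1} gives
	$\limsup L_n/\tau_n\leq M_E=0$ q.e.\ on $E$, which is (d). Finally, if (d) holds, then by \ref{P1} every limit point
	of $L_n/\tau_n$ vanishes q.e.\ on $E$. By \ref{P2} it equals $M_E$, and we obtain (c).
\end{proof}

\section{Growth of the kernel via approximate orbits} \label{sec:4}
Let $\Im z\geq0$, $1\leq m<n$ and $v\in\CC_+$. Let $\psi$ be the solution of \eqref{eq:rec} with
$(\psi_{m-1},\psi_m)=(1,v)$. By \eqref{eq:flux}, $W_k\geq W_m>0$ for $k\geq m$, and in particular $\psi_k\neq0$. We
define
\begin{equation} \label{eq:Gamma}
	F^z_{m,n}(v)=\frac{\psi_n}{\psi_{n-1}}\in\CC_+, \qquad
	\Gamma^z_{m,n}(v)=\log\frac{W_n}{W_m}
	=\log\bigg(1+\frac{\Im z}{a_{m-1}\Im v}\sum_{k=m}^{n-1}|\psi_k|^2\bigg).
\end{equation}
In terms of $T=B_{n-1}(z)\cdots B_m(z)$,
\begin{equation} \label{eq:GammaT}
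	F^z_{m,n}(v)=T\cdot v, \qquad \Gamma^z_{m,n}(v)=\log\frac{[T\vec v]}{\det T\,[\vec v]}.
\end{equation}
For $z\in\CC_+$ the points $w_m=p_m(z)/p_{m-1}(z)$ form an orbit:
\begin{equation} \label{eq:w}
	F^z_{m,n}(w_m)=w_n, \qquad \Gamma^z_{m,n}(w_m)=\log\frac{K_{n-1}(z,z)}{K_{m-1}(z,z)}.
\end{equation}

\begin{lemma} \label{lem:lip}
	For $z,v,v'\in\CC_+$ we have $|\Gamma^z_{m,n}(v)-\Gamma^z_{m,n}(v')|\leq d(v,v')$, and
	\begin{equation} \label{eq:move}
		d\big(F^z_{m,n}(v),F^0_{m,n}(v)\big)\leq
		\frac{|z|}{a_{m-1}\Im v}\max_{0\leq t\leq1}\bigg|\sum_{k=m}^{n-1}\psi_k(tz)^2\bigg|.
	\end{equation}
\end{lemma}
\begin{proof}
	Each $\psi_k$ is an affine function of $v$ with no zero in $\CC_+$. So it is a constant, or a multiple of $v-s$ with
	$\Im s\leq0$. In the second case,
	\[
		\Big|\nabla_v\log\frac{|v-s|^2}{\Im v}\Big|^2
		=\frac1{(\Im v)^2}+\frac{4\Im s}{|v-s|^2\Im v}\leq\frac1{(\Im v)^2}.
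	\]
	In both cases, therefore, $|\psi_k|^2/\Im v$ changes by a factor of at most $e^{d(v,v')}$ when $v$ is replaced by
	$v'$. The same is then true of the expression under the last logarithm in \eqref{eq:Gamma}.

	Next, \eqref{eq:wr} with $\tilde\psi=\psi$ gives $\partial_zF^z_{m,n}(v)=\sum_k\psi_k^2/(a_{n-1}\psi_{n-1}^2)$. On
	the other hand, $\Im F^z_{m,n}(v)=W_n/(a_{n-1}|\psi_{n-1}|^2)$ and $W_n\geq a_{m-1}\Im v$. So the right-hand side of
	\eqref{eq:move} bounds the hyperbolic length of the curve $t\mapsto F^{tz}_{m,n}(v)$, $0\leq t\leq1$.
\end{proof}

\begin{proposition} \label{prop:orbit}
	For every Jacobi matrix, $z\in\CC_+$, integers $1\leq m_0<\ldots<m_q$ and points $v_0,\ldots,v_{q-1}\in\CC_+$,
	\[
		\bigg|\log\frac{K_{m_q-1}(z,z)}{K_{m_0-1}(z,z)}-\sum_{l=0}^{q-1}\Gamma^z_{m_l,m_{l+1}}(v_l)\bigg|
		\leq d(w_{m_0},v_0)+\sum_{l=0}^{q-2}d\big(F^z_{m_l,m_{l+1}}(v_l),v_{l+1}\big).
	\]
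\end{proposition}
\begin{proof}
	By \eqref{eq:w} and Lemma~\ref{lem:lip}, the logarithm differs from $\Gamma^z_{m_0,m_q}(v_0)$ by at most
	$d(w_{m_0},v_0)$. For $l\leq q-2$ the definition gives
	\[
		\Gamma^z_{m_l,m_q}(v_l)=\Gamma^z_{m_l,m_{l+1}}(v_l)+\Gamma^z_{m_{l+1},m_q}\big(F^z_{m_l,m_{l+1}}(v_l)\big).
	\]
	Use Lemma~\ref{lem:lip} to replace the argument of the last term by $v_{l+1}$, and sum over $l$.
\end{proof}

\section{Applications to periodic modulations} \label{sec:5}
In each case below $K_n(z,z)$ increases with $n$ and $\rho_{n+1}/\rho_n\to1$. It is therefore enough to find the
limit of $L_n/\rho_n$ along one arithmetic progression.

\subsection{Case I: $|\tr\frakX(0)|<2$} \label{sec:5.1}
We work under the hypotheses of Theorem~\ref{thm:C} and put $\kappa=2\pi c$. Let $\phi$ solve the periodic
recurrence at $z=0$ with $(\phi_{-1},\phi_0)=(1,\zeta)$. Then $\phi_{k+N}=\lambda\phi_k$, where $\lambda$ is an
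eigenvalue of $\frakX(0)$ with $|\lambda|=1$ and $\lambda^2\neq1$. Let $\lambda'$ be the derivative at $0$ of the
corresponding eigenvalue of $\frakX(z)$. The vector $\frakX'(0)\vec\zeta-\lambda'\vec\zeta$ is a multiple of
$(1,\bar\zeta)^t$, and $|\tr\frakX'(0)|=|\lambda'|\sqrt{-\discr\frakX(0)}$. So \eqref{eq:per} with
$\tilde\phi=\bar\phi$ gives
\begin{equation} \label{eq:mass}
	\sum_{k=0}^{N-1}|\phi_k|^2=2\alpha_{N-1}|\lambda'|\Im\zeta=\kappa N\alpha_{N-1}\Im\zeta.
\end{equation}

\begin{lemma} \label{lem:block}
	Let $z\in\CC_+$ and $\epsilon>0$. There is a multiple $D\geq2$ of $N$ with the following property. For all large
	multiples $m$ of $N$ and all $v\in\CC_+$, writing $s=s_m+\ldots+s_{m+D-1}$ and $r=d(v,\zeta)$, we have
	\begin{align}
		\label{eq:b1}
		\big|\exp\Gamma^z_{m,m+D}(v)-1-\kappa s\Im z\cosh r\big|&\leq\epsilon\kappa s\Im z\cosh r,\\
		\label{eq:b2}
		d\big(F^z_{m,m+D}(v),F^0_{m,m+D}(v)\big)&\leq\kappa s|z|(\sinh r+\epsilon\cosh r).
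	\end{align}
\end{lemma}
\begin{proof}
	Write $(1,v)=\sigma(1,\zeta)+\sigma'(1,\bar\zeta)$. Then $|\sigma|=|v-\bar\zeta|/(2\Im\zeta)$ and
	$|\sigma'|=|v-\zeta|/(2\Im\zeta)$, so
	\[
		S:=|\sigma|^2+|\sigma'|^2=\frac{\Im v}{\Im\zeta}\cosh r, \qquad
		2|\sigma\sigma'|=\frac{\Im v}{\Im\zeta}\sinh r.
	\]
	For fixed $D$ and $m\to\infty$, \eqref{eq:mod} gives
	$\psi_{m+k}(tz)=\sigma\phi_k+\sigma'\overline{\phi_k}+o(\sqrt S)$, uniformly in $v$, $t\in[0,1]$ and $0\leq k<D$.
	Since $\lambda^2\neq1$, the sums $\sum_{k<D}\phi_k^2$ are bounded independently of $D$. By \eqref{eq:mass},
	\[
		\sum_{k=m}^{m+D-1}|\psi_k|^2=\kappa D\alpha_{N-1}S\Im\zeta+O(S), \qquad
		\bigg|\sum_{k=m}^{m+D-1}\psi_k^2\bigg|\leq2\kappa D\alpha_{N-1}|\sigma\sigma'|\Im\zeta+O(S),
	\]
	where the implied constants do not depend on $D$ once $m$ is large enough. Divide by $a_{m-1}\Im v$ and note that
	$D\alpha_{N-1}/(a_{m-1}s)\to1$. For large $D$ the lemma now follows from \eqref{eq:Gamma} and \eqref{eq:move}.
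\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	Given $z\in\CC_+$ and $\epsilon\in(0,\frac12)$, take $D$ from Lemma~\ref{lem:block} and a large multiple $m_0$ of
	$N$. Put $m_l=m_0+lD$, $I_l=[m_l,m_{l+1})$ and $s(I_l)=\sum_{k\in I_l}s_k$. We abbreviate $F^z_{m_l,m_{l+1}}$ and
	$\Gamma^z_{m_l,m_{l+1}}$ to $F^z_l$ and $\Gamma^z_l$.

	\smallskip\noindent
	\emph{The lower bound.} Since $s(I_l)\to0$, for $m_0$ large enough \eqref{eq:b1} implies
	\begin{equation} \label{eq:low}
		\Gamma^z_l(v)\geq(1-2\epsilon)\kappa s(I_l)\Im z\,\min\{\cosh d(v,\zeta),2\}, \qquad v\in\CC_+.
	\end{equation}
	Take $v=w_{m_l}$, sum over $l$ and let $\epsilon\to0$. By \eqref{eq:w},
	\begin{equation} \label{eq:liminf}
		\liminf_{n\to\infty}L_n(z)/\rho_n\geq\pi c\Im z.
	\end{equation}

	\smallskip\noindent
	\emph{Consequences of} (a). Let $JN=m_q$. Choose $g_1,\ldots,g_J$ for which the expression in \eqref{eq:E} is at most
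	$\calE:=\calE_J+1$. Put $v_l=g_{m_l/N}$ and $r_l=d(v_l,\zeta)$. The matrices $X_{jN}(0)$ act isometrically, and
	$s(I_l)\leq CD/a_{m_l}$. Hence
	\[
		\sum_{l<q}d\big(F^0_l(v_l),v_{l+1}\big)\leq\calE, \qquad
		\sum_{l<q}s(I_l)(\cosh r_l-1)\leq C\calE, \qquad
		d(w_{m_0},v_0)\leq C\calE,
	\]
	with constants independent of $q$. Proposition~\ref{prop:orbit} and Lemma~\ref{lem:block} give
	\[
		2L_{m_q-1}(z)\leq C\calE+\kappa\sum_{l<q}s(I_l)
		\big((1+\epsilon)\Im z\cosh r_l+|z|\sinh r_l+\epsilon|z|\cosh r_l\big).
	\]
	Since $\sinh r\leq\epsilon+(1+\epsilon^{-1})(\cosh r-1)$, the right-hand side is at most
	$C'\calE+\kappa(\Im z+3\epsilon|z|)\rho_{m_q}$. By (a), $\calE=o(\rho_{m_q})$. As $\epsilon$ is arbitrary, together
	with \eqref{eq:liminf} we obtain $L_n(z)/\rho_n\to\pi c\Im z$ on $\CC_+$. This gives (b), and
	Corollary~\ref{cor:suff} gives $\frac1{\rho_n}\nu_n\Rightarrow c\ud x$.

	\smallskip\noindent
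	\emph{Condition} (b) \emph{implies} (a). Let $0<\delta<1$, and take $z=i$ and $\epsilon=\delta^2/4$. In this part
	$p_k=p_k(i)$, $K_k=K_k(i,i)$, and the constants $C$ do not depend on $\delta$ or $D$. Put
	$G_l=\Gamma^i_l(w_{m_l})=\log(K_{m_{l+1}-1}/K_{m_l-1})$. Call $I_l$ \emph{good} if
	$\cosh d(w_{m_l},\zeta)\leq1+\delta$, and \emph{bad} otherwise. By \eqref{eq:low}, the difference
	$G_l-(1-2\epsilon)\kappa s(I_l)$ is non-negative, and for bad $I_l$ it is at least $\delta G_l/2$. By (b), the sum of
	these differences over $l<q$ is $(2\epsilon\kappa+o(1))\rho_{m_q}$. Therefore
	\begin{equation} \label{eq:bad}
		\sum_{l<q,\ I_l\text{ bad}}G_l\leq(\kappa\delta+o(1))\rho_{m_q}.
	\end{equation}

	If $jN$ lies in a good $I_l$ and $jN>m_l$, put $g_j=F^0_{m_l,jN}(w_{m_l})$. For all other $j$ put $g_j=w_{jN}$. We
	estimate the terms of \eqref{eq:E} with $jN\in I_l$.

	Let $I_l$ be good. The isometries $F^0_{m_l,jN}$ move $\zeta$ by $o(1)$ as $l\to\infty$, so
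	$\cosh d(g_j,\zeta)-1\leq2\delta$ for large $l$. In the second sum of \eqref{eq:E} only the last $j$ contributes. By
	\eqref{eq:b2}, its term is at most $\kappa s(I_l)(\sqrt{3\delta}+2\epsilon)$. So for large $l$ a good block
	contributes at most $C\sqrt\delta\,s(I_l)$.

	Let $I_l$ be bad and $n=jN\in I_l$. The matrices $B_k(ti)$, $0\leq t\leq1$, and their inverses are uniformly bounded.
	By \eqref{eq:move} and \eqref{eq:flux}, the two terms with index $j$ add up to at most
	\[
		C\frac{1+|w_n|^2}{a_{n-1}\Im w_n}=C\frac{|p_{n-1}|^2+|p_n|^2}{K_{n-1}}.
	\]
	The same boundedness gives $K_{k+1}\leq CK_k$ and $|p_{n-1}|^2+|p_n|^2\leq C(|p_n|^2+|p_{n+1}|^2)$; we use the
	latter for $n=m_l$. In particular, the displayed quantity is bounded, and a bad block contributes at most
	\[
		C\sum_{k\in I_l}\frac{|p_k|^2}{K_k}\leq C\sum_{k\in I_l}\log\frac{K_k}{K_{k-1}}=CG_l.
	\]
	For $JN=m_q$ the remaining terms of \eqref{eq:E} are $O(1)$. By \eqref{eq:bad} we get
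	$\calE_J\leq(C\sqrt\delta+o(1))\rho_{JN}$. Since $\calE_J$ is non-decreasing and $\delta$ is arbitrary, (a) follows.

	\smallskip\noindent
	\emph{The converse.} If $\frac1{\rho_n}\nu_n\to c\ud x$ vaguely and $\mu$ is not carried by a polar set, then
	Corollary~\ref{cor:nec} with $v(z)=\pi c|\Im z|$ gives (b).
\end{proof}

For Theorem~\ref{thm:D} we need a discrete inequality of Gagliardo--Nirenberg type.

\begin{lemma} \label{lem:GN}
	If $(x_j)$ is a bounded sequence in a Euclidean space and $1\leq l<r$, then for all $J$,
	\[
		\sum_{j=1}^J|\Delta^lx_j|^{r/l}\leq C\Big(1+\sum_{j=1}^J|\Delta^rx_j|\Big).
	\]
\end{lemma}
\begin{proof}
	Split $\{1,\ldots,J\}$ from the left into intervals $I=[m,m+h)$, each time taking the least $h$ with
	$h^{r-1}\sum_{j\in I}|\Delta^rx_j|\geq1$. The last interval may end before this happens. We claim that
	$|\Delta^lx_j|\leq Ch^{-l}$ on $I$. This is trivial for $h<2r$, so let $h\geq2r$.

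	Let $P$ be the polynomial of degree less than $r$ which agrees with $x$ at $m,\ldots,m+r-1$. By the minimality of
	$h$, we have $|\Delta^{r-1}(x-P)|\leq(h-1)^{1-r}$ on $I$. Repeated summation gives $|\Delta^k(x-P)|\leq(h-1)^{-k}$ on
	$I$ for $0\leq k<r$. In particular, $|P|\leq C$ on $I$. Lagrange interpolation at $r$ points of $I$ with mutual
	distances at least $h/(2r)$ then gives $|\Delta^lP|\leq Ch^{-l}$ on $I$, which proves the claim.

	Thus $\sum_{j\in I}|\Delta^lx_j|^{r/l}\leq Ch^{1-r}$. This is at most $C$ for the last interval, and at most
	$C\sum_{j\in I}|\Delta^rx_j|$ for the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
	Let $x_j\in\RR^{2N}$ list the numbers $a_{n-1}/a_n$ and $b_n/a_n$ for $jN\leq n<jN+N$, and let $x_\infty=\lim x_j$.
	Put
	\[
		\sigma_j=\sup_{k\geq1}2^{-|j-k|}\max_{1\leq l\leq r}|\Delta^lx_k|^{1/l}.
	\]
	This sequence is bounded and satisfies $\sigma_j/2\leq\sigma_{j+1}\leq2\sigma_j$. By \eqref{eq:diff} and
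	Lemma~\ref{lem:GN}, $\sum_{j\leq J}\sigma_j^r=o(\rho_{JN})$.

	For $m\geq0$ let $\calS^m$ be the class of sequences $y$, defined for large $j$, such that
	$\Delta^ly_j=O(\sigma_j^{\min(m+l,r)})$ for every $l\geq0$. Then $x\in\calS^0$ and
	$\Delta\calS^m\subset\calS^{m+1}\subset\calS^m$. By the Leibniz rule, $\calS^0\calS^m\subset\calS^m$. If
	$y\in\calS^0$ converges and $\varphi$ is smooth near its limit, then $\varphi(y)\in\calS^0$. This follows by induction
	on $l$ from the Leibniz rule, because $\Delta\varphi(y_j)=\varphi_1(y_j,y_{j+1})\Delta y_j$ with a smooth $\varphi_1$.

	We have $X_{jN}(0)\cdot g=f(x_j,g)$, where $f$ is smooth near $(x_\infty,\zeta)$ and holomorphic in $g$. Moreover,
	$f(x_\infty,\zeta)=\zeta$ and $\partial_gf(x_\infty,\zeta)=\lambda^{-2}\neq1$. The implicit function theorem provides
	a smooth function $\Phi$ near $(x_\infty,0)$ with
	\[
		f\big(x,\Phi(x,\delta)\big)=\Phi(x,\delta)+\delta, \qquad \Phi(x_\infty,0)=\zeta.
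	\]
	For large $j$ define $g^0_j=\zeta$ and $g^{m+1}_j=\Phi(x_j,\Delta g^m_j)$. Each $g^m$ tends to $\zeta$ and belongs to
	$\calS^0$. For $m\geq1$ we have $g^{m+1}-g^m=\Psi^m\Delta(g^m-g^{m-1})$, where $\Psi^m$ is a smooth function of $x$,
	$\Delta g^m$ and $\Delta g^{m-1}$, so that $\Psi^m\in\calS^0$. By induction, $g^{m+1}-g^m\in\calS^m$. Consequently,
	\[
		f(x_j,g^r_j)-g^r_{j+1}=\Delta g^{r-1}_j-\Delta g^r_j=O(\sigma_j^r).
	\]
	Take $g_j=g^r_j$ in \eqref{eq:E} for large $j$, and $g_j=\zeta$ otherwise. The first sum is $o(\rho_{JN})$ because
	$g_j\to\zeta$, and the second is $o(\rho_{JN})$ by the last estimate.
\end{proof}

\subsection{Case II(a): $\frakX(0)=\varepsilon\Id$} \label{sec:5.2}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
	Put $\epsilon_j=1/a_{jN+N-1}$, so that $s_{jN}/\epsilon_j\to\alpha_{N-1}$. By \eqref{eq:exp},
	\[
		X_{jN}(z)=\varepsilon\big(\Id+\epsilon_j(R(z)+o(1))\big), \qquad
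		R(z)=R(0)+\varepsilon\alpha_{N-1}z\frakX'(0),
	\]
	and $h=\discr R$. Taking determinants, we get $a_{jN-1}/a_{jN+N-1}=1+\epsilon_j(\tr R(z)+o(1))$. Hence $\tr R(z)$ is
	real and $a_{jN+N-1}=O(j)$. So $\rho_{JN}\sim N\alpha_{N-1}\sum_{j\leq J}\epsilon_j\to\infty$.

	For real $\mathbf u=\tilde{\mathbf u}\neq0$ the right-hand side of \eqref{eq:per} is positive, because
	$\phi_{k+N}=\varepsilon\phi_k$. Thus $\frakX'(0)$ has no real eigenvector, and $h$ is quadratic with a negative leading
	coefficient. Let $U$ be a small disc centered at $iy_0$, with $y_0$ large. For $z\in U$ we have
	$h(z)\notin(-\infty,0]$. Also, $R(z)/z$ is close to a multiple of $\frakX'(0)$, so $R(z)$ has an eigenvector $\vec v$
	with $v\in\CC_+$. Its eigenvalue is $\frac12(\tr R(z)\pm\sqrt{h(z)})$. By \eqref{eq:GammaT},
	\[
		d\big(X_{jN}(z)\cdot v,v\big)=o(\epsilon_j), \qquad
		\Gamma^z_{jN,jN+N}(v)=\epsilon_j\big(\pm\Re\sqrt{h(z)}+o(1)\big).
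	\]
	The sign is $+$, since $\Gamma\geq0$. Proposition~\ref{prop:orbit} with all $v_l$ equal to $v$ gives
	\begin{equation} \label{eq:IIa}
		\lim_{n\to\infty}\frac{L_n(z)}{\rho_n}=\frac{\Re\sqrt{h(z)}}{2N\alpha_{N-1}}, \qquad z\in U.
	\end{equation}
	By Corollary~\ref{cor:suff} the limit exists on $\CC_+$ and is positive and harmonic there. So \eqref{eq:IIa} holds on
	the component of $\{z\in\CC_+:h(z)\notin(-\infty,0]\}$ containing $U$. This component has no boundary point in
	$\CC_+$, for the limit would vanish there. Hence \eqref{eq:IIa} holds on all of $\CC_+$, and the theorem follows from
	Corollary~\ref{cor:suff} and \eqref{eq:riesz}.
\end{proof}

\subsection{Case II(b): $\frakX(0)$ is not diagonalizable} \label{sec:5.3}
The conjugation below is a variant of the one in \cite[Section 5.3.3]{ST}, chosen to be real and independent of $z$.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
	Put $\epsilon_j=\gamma_j^{-1/2}$, $t_j=\gamma_js_{jN}$, $t=\lim t_j$ and $\ell_j=\epsilon_jt_j$. Then
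	$\rho_{JN}=\sum_{j\leq J}\ell_j$. If $t>0$, this sum diverges, because $\sqrt{\gamma_j}=o(j)$. Let
	$\varepsilon=\frac12\tr\frakX(0)\in\{-1,1\}$. By \eqref{eq:exp},
	\[
		h(z)=h(0)+4\varepsilon t\tr\frakX'(0)\,z.
	\]

	Choose a real matrix $T$ with $\det T=1$ and
	$T^{-1}\frakX(0)T=\varepsilon\left(\begin{smallmatrix}1&\sigma\\0&1\end{smallmatrix}\right)$, where $\sigma\neq0$. Let
	$\varkappa$ be the lower left entry of $\varepsilon T^{-1}\frakX'(0)T$. Formula \eqref{eq:per}, with
	$\mathbf u=\tilde{\mathbf u}$ the first column of $T$, shows that $\varkappa>0$. Differentiating $\det\frakX(z)=1$ at
	$0$ gives $\sigma\varkappa=\varepsilon\tr\frakX'(0)$.

	Let $Z_j=T\diag(1,\epsilon_j)$, and write $Z_j^{-1}X_{jN}(0)Z_j=\varepsilon(\Id+\epsilon_jQ_j)$. The diagonal entries
	and the upper right entry of $Q_j$ are polynomials in the sequences \eqref{eq:five}, and the upper right entry tends to
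	$\sigma$. The lower left entry is then determined by $\discr Q_j=\gamma_j\discr X_{jN}(0)$. Furthermore,
	$Z_{j+1}^{-1}Z_j=\diag(1,1+\epsilon_j\Delta\sqrt{\gamma_j})$. Together with \eqref{eq:exp} this gives
	\begin{equation} \label{eq:Y}
		Y_j(z):=Z_{j+1}^{-1}X_{jN}(z)Z_j
		=\varepsilon\big(\Id+\epsilon_j(R_j+t_jz\varkappa e_{21})+o(\ell_j)\big), \qquad
		e_{21}=\begin{pmatrix}0&0\\1&0\end{pmatrix},
	\end{equation}
	where $R_j$ is defined by $Y_j(0)=\varepsilon(\Id+\epsilon_jR_j)$. For large $j$, the real matrix $R_j$ is a fixed
	smooth function of the sequences \eqref{eq:five}. Its limit $R$ has upper right entry $\sigma$, and
	$\discr(R+tz\varkappa e_{21})=h(z)$.

	Fix $z\in\CC_+$. Whether $t>0$ or $t=0$, we have $h(z)\notin[0,\infty)$. The eigenvectors of $R+tz\varkappa e_{21}$ are
	$\vec v$ with $v=(R_{22}-R_{11}\pm\sqrt{h(z)})/(2\sigma)$. Exactly one such $v$ lies in $\CC_+$, and it has
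	$\Im v=|\Im\sqrt{h(z)}|/(2|\sigma|)$. If $t>0$, put $v_j=v$. If $t=0$, then for large $j$ let $v_j\in\CC_+$ be such
	that $\vec v_j$ is an eigenvector of $R_j+t_jz\varkappa e_{21}$. This $v_j$ depends smoothly on $(R_j,t_j)$. In both
	cases \eqref{eq:Y} and the hypotheses give
	\[
		v_j\to v, \qquad Y_j(z)\cdot v_j=v_j+o(\ell_j), \qquad \sum_{j\leq J}|\Delta v_j|=o(\rho_{JN}).
	\]
	The matrices $Z_j$ act isometrically. So in Proposition~\ref{prop:orbit}, applied to the points $Z_j\cdot v_j$ at the
	sites $jN$, the right-hand side is $o(\rho_{JN})$.

	Since $Y_j(0)$ is real, $[Y_j(0)\vec v_j]=\det Y_j(0)\Im v_j$. Also $\det Y_j(z)=\det Y_j(0)\to1$. By
	\eqref{eq:GammaT} and \eqref{eq:Y},
	\[
		\Gamma^z_{jN,jN+N}(Z_j\cdot v_j)=\log\frac{[Y_j(z)\vec v_j]}{\det Y_j(z)\Im v_j}
		=\ell_j\Big(\frac{\varkappa\Im z}{\Im v}+o(1)\Big).
	\]
	We conclude that
	\[
		\lim_{n\to\infty}\frac{L_n(z)}{\rho_n}=\frac{|\tr\frakX'(0)|\Im z}{|\Im\sqrt{h(z)}|}, \qquad z\in\CC_+.
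	\]
	For $t=0$ this is $|\tr\frakX'(0)|\Im z/\sqrt{-h(0)}$, and for $t>0$ it equals $\Re\sqrt{h(z)}/(2t)$. It remains to
	apply Corollary~\ref{cor:suff} and \eqref{eq:riesz}.
\end{proof}

\subsection{Case III: $|\tr\frakX(0)|>2$} \label{sec:5.4}

\begin{proposition} \label{prop:III}
	If \eqref{eq:mod} holds and $|\tr\frakX(0)|>2$, then $\sup_n\nu_n([-R,R])<\infty$ for every $R>0$.
\end{proposition}
\begin{proof}
	Let $S=\diag(s_k)$. The entries of $\mathcal J=S^{1/2}\calA S^{1/2}$ approach those of the two-sided periodic Jacobi
	matrix with parameters $(\alpha_n),(\beta_n)$, whose spectrum does not contain $0$. So there is $\delta>0$ such that,
	for large $m$, we have $\|\mathcal Jf\|\geq\delta\|f\|$ for all $f$ with finite support in $[m,\infty)$. For such
	$f\neq0$ and $m$ large enough,
	\[
		\|\calA f\|\geq\delta\|f\|\inf_{k\geq m-1}s_k^{-1}>R\|f\|.
	\]
	If $f$ is supported in $[m,n-1]$, then $\calA_{n+1}f=\calA f$. These $f$ form a subspace of $\CC^{n+1}$ of codimension
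	at most $m+1$. Hence $\nu_n([-R,R])\leq m+1$.
\end{proof}

\section{Examples} \label{sec:6}
In both examples $a_n=\sqrt{n+1}$, $N=1$, $\alpha_n\equiv1$ and $\beta_n\equiv0$. Thus $\zeta=i$, $c=1/(2\pi)$ and
$\rho_n\sim2\sqrt n$. We use the following observation. If $b_k=(-1)^kb$ on an interval of indices, then the diagonal and
the off-diagonal parts of the corresponding block of $\calA$ anticommute. The square of the block is therefore at least
$b^2$, and the block has no eigenvalue in $(-b,b)$.

\begin{example}[Sharpness of Theorem~\ref{thm:D}] \label{ex:1}
	Let $b_n=(-1)^nb$ with $b>0$. The sum in \eqref{eq:diff} is asymptotic to $2^rb\rho_n$, where $b$ is as small as we
	please. Nevertheless $\nu_n((-b,b))=0$ for all $n$. In contrast, Theorem~\ref{thm:D} applies to every sequence
	$b_n\to0$. This includes $b_n=(-1)^n/\log(n+2)$, for which $(b_n/a_n)$ belongs to none of the classes
	$\mathcal{D}_r^1$.
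\end{example}

\begin{example}[Polar sets cannot be admitted] \label{ex:2}
	Let $I_k$ be the set of integers in $[2^k,2^k+2^{0.9k})$. Put $b_n=(-1)^n2^{0.4k}$ for $n\in I_k$, $k\geq1$, and $b_n=0$
	for all other $n$. Then \eqref{eq:mod} holds.

	We first show that $\frac1{\rho_n}\nu_n\to c\ud x$ vaguely. Let $V$ be a bounded interval, and let $\nu_n^0$ be the
	counting measures for $b_n\equiv0$. By Theorem~\ref{thm:D}, $\nu^0_n(V)=(c|V|+o(1))\rho_n$. Replacing one $a_m$ by $0$
	changes the number of eigenvalues in $V$ by at most $2$. So, at a cost of $O(\log n)$, we may cut both truncated
	matrices at the ends of the sets $I_k$. The resulting blocks differ only on initial segments $[m,m')$ of these sets. For
	large $k$, such a block of $\calA$ has no eigenvalue in $V$. The unperturbed block has
	$\nu^0_{m'-1}(V)-\nu^0_{m-1}(V)+O(1)=o(2^{k/2})$ of them, because $m'/m\to1$. Summing over $2^k\leq n$, we get
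	$\nu_n(V)=\nu_n^0(V)+o(\rho_n)$.

	Next we show that condition (a) of Theorem~\ref{thm:C} fails. Let $I_k=[m,m')$ and $T=B_{m'-1}(0)\cdots B_m(0)$. Choose
	signs with $\varsigma_{n+1}=(-1)^{n+1}\varsigma_n$ and put $\psi_n=\varsigma_n\chi_n$. On $I_k$, equation \eqref{eq:rec}
	at $z=0$ becomes
	\[
		a_n\chi_{n+1}=2^{0.4k}\chi_n+a_{n-1}\chi_{n-1}.
	\]
	Here $2^{0.4k}/a_n\geq\eta:=2^{-0.1k-1}$ and $a_{n-1}/a_n\geq1-2^{-k}$. For large $k$ the number $\theta=1+\eta/4$
	satisfies $\theta^2\leq\eta\theta+1-2^{-k}$. So the solution with $(\chi_{m-1},\chi_m)=(1,\theta)$ has
	$\chi_{m-1+l}\geq\theta^l$ for $0\leq l\leq m'-m+1$. Hence
	\[
		d(T\cdot i,i)=\log\frac{\|T\|^2}{\det T}\geq c_1 2^{0.8k}
	\]
	for some $c_1>0$. On the other hand, \eqref{eq:E} and the triangle inequality give
	\[
		d(T\cdot i,i)\leq\calE_{m'}+2\log(2+2a_{m'}\calE_{m'}).
	\]
	Since $\rho_{m'}=O(2^{k/2})$, it follows that $\calE_{m'}/\rho_{m'}\to\infty$.

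	By Theorem~\ref{thm:C}, $\mu$ is carried by a polar set and $\tau_n/\rho_n$ does not tend to $\pi c$. The vague limit has
	full support, so $E=\RR$. Thus condition (a) of Theorem~\ref{thm:B} holds, while its condition (b) fails.
\end{example}

\end{document}
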